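\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Smallest Semidefinite Representations of the $k$-Ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For even $k$, the $k$-ellipse has degree $N=2^k-\binom{k}{k/2}$. Nie, Parrilo and Sturmfels represented it by a matrix of size $2^k$ and asked for an explicit matrix of size $N$. We give a Hermitian linear matrix inequality and a real symmetric determinantal representation of size $N$, both quadratic in the foci and the radius. For real symmetric linear matrix inequalities, square roots suffice to reach size $N+1$. We prove that size $N$ can be reached by radicals for all generic $k$-ellipses if and only if $k=2$ or $k=4$.
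\end{abstract}

\section{Introduction}

Write $z=x+\ii y$ for a point of the plane. Given foci $a_j=u_j+\ii v_j$, put $z_j=z-a_j$ and $r_j=|z_j|$. The region $r_1+r_2\le d$ inside an ellipse is the solution set of
\begin{equation}\label{eq:ellipse}
\begin{bmatrix} d^2+r_2^2-r_1^2 & 2d\,\bar z_2\\ 2d\,z_2 & d^2+r_2^2-r_1^2\end{bmatrix}\ \succeq\ 0 .
\end{equation}
The entries are affine in $x$ and $y$, and the size of the matrix is the degree of the curve. Up to a change of basis, this formula appears in \cite[Section 3]{NPS}, where Nie, Parrilo and Sturmfels ask how it extends to any even number of foci. That question is the subject of this paper.

The \emph{$k$-ellipse} is the boundary of $\cE_k=\{r_1+\cdots+r_k\le d\}$. We always assume that $d$ exceeds the minimum of $r_1+\cdots+r_k$. The curve lies in the zero set of the polynomial
\begin{equation}\label{eq:product}
p_k(x,y)\ =\prod_{\sigma\in\{\pm1\}^k}\Bigl(d-\sum_{j=1}^k\sigma_jr_j\Bigr).
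\end{equation}
An \emph{LMI of size $n$} for $\cE_k$ is a real symmetric or Hermitian $n\times n$ matrix $M$, affine in $x$ and $y$, with $\cE_k=\{M\succeq0\}$. The main theorem of \cite{NPS} says that $p_k$ has degree
\[
N_k=2^k\quad(k\text{ odd}),\qquad N_k=2^k-\tbinom{k}{k/2}\quad(k\text{ even}),
\]
and that $p_k$ is the determinant of the following LMI of size $2^k$:
\begin{equation}\label{eq:NPS}
L_k\ =\ d+\bigoplus_{j=1}^k\begin{bmatrix}x-u_j&y-v_j\\ y-v_j&u_j-x\end{bmatrix}.
\end{equation}
Here $A\oplus B=A\otimes\Id+\Id\otimes B$, and scalars stand for scalar matrices. Our first result lowers the size to the degree.

\begin{theorem}\label{thm:main}
Let $k$ be even. There are explicit $N_k\times N_k$ matrices, a Hermitian matrix $H_k$ and a real symmetric matrix $S_k$, both affine in $x$ and $y$, such that
\[
p_k\ =\ \det H_k\ =\ \det S_k\qquad\text{and}\qquad \cE_k=\{H_k\succeq0\}
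\]
for all foci and radii. Their entries are polynomials of total degree at most two in $x,y,d,u_1,\ldots,v_k$, with coefficients in $\Q(\ii)$ and $\Q$ respectively.
\end{theorem}

No smaller matrix has determinant $p_k$. Quadratic entries are also necessary, since $p_k$ has degree $2^k>N_k$ in $d$. For $k=2$ the matrix $H_k$ is (\ref{eq:ellipse}). For $k=4$, let
\[
B=\begin{bmatrix}0&z_1&z_2&z_3\\ z_1&0&\bar z_3&\bar z_2\\ z_2&\bar z_3&0&\bar z_1\\ z_3&\bar z_2&\bar z_1&0\end{bmatrix},\qquad
q=\begin{bmatrix}\bar z\\ z\\ z\\ z\end{bmatrix},\qquad
\Lambda=B^*B-r_4^2-2qq^* .
\]
The terms of degree two in $x,y$ cancel in $\Lambda$, and $\cE_4$ is given by the $10\times10$ inequality
\[
\begin{bmatrix} d^2-\Lambda&2d\,\bar z_4&q&0\\ 2d\,z_4&d^2-\Lambda&0&q\\ q^*&0&1/2&0\\ 0&q^*&0&1/2\end{bmatrix}\ \succeq\ 0 .
\]

For $k\ge4$, the matrix $H_k$ is not real and $S_k$ is nowhere positive semidefinite. One would like a formula for a real symmetric LMI of size $N_k$, which exists by the theorem of Helton and Vinnikov \cite{HV}. Our second result decides when there is such a formula in radicals. Call a $k$-ellipse \emph{generic} if $d,u_1,\ldots,v_k$ are algebraically independent over $\Q$. Call a matrix \emph{solvable} if its coefficients are expressible by radicals over $K=\Q(d,u_1,\ldots,v_k)$.

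\begin{theorem}\label{thm:radicals}
\begin{enumerate}
\item[(a)] Every $k$-ellipse has a real symmetric LMI of size $N_k+1$ whose coefficients are obtained from $K$ by iterated square roots.
\item[(b)] Every generic $4$-ellipse has a solvable real symmetric LMI of size $N_4=10$.
\item[(c)] Let $k\ge6$ be even. A generic $k$-ellipse whose radius is sufficiently large in terms of its foci has no solvable real symmetric LMI of size at most $N_k$.
\end{enumerate}
Hence the least size in which all generic $k$-ellipses have a solvable real symmetric LMI is $N_k$ if $k$ is odd or $k\le4$, and it is $N_k+1$ otherwise.
\end{theorem}

There are several general constructions of LMIs whose size is the degree of a plane curve. Helton and Vinnikov \cite{HV} use theta functions, and Hanselka \cite{Han} divides by two in a class group. In the Hermitian case, Plaumann and Vinzant \cite{PV} intersect the curve with an interlacing curve, and Grinshpan et al.\ \cite{GKVW} factor its Hermite matrix. Each of these has a transcendental step or requires solving algebraic equations. Jiang and Han \cite{JH} found the singularities and the genus of the $k$-ellipse. To our knowledge, (\ref{eq:NPS}) has remained the smallest explicit representation for even $k\ge4$.

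Section 2 proves Theorem \ref{thm:main}, and Section 3 proves Theorem \ref{thm:radicals}(a) by a method for shrinking any planar LMI. Both are elementary. Section 4 studies the Galois theory and monodromy of the $k$-ellipse, and Section 5 uses this to prove parts (b) and (c). Section 6 treats weights, and Section 7 lists some open questions.

\section{Derivation of the Small Matrices}

Let $k$ be even and $m=\binom{k}{k/2}$. We write $[n]=\{1,\ldots,n\}$. Define a complex symmetric matrix $B$ of size $2^{k-2}$, indexed by the subsets of $[k-1]$ of even cardinality:
\[
B_{T,T'}=\begin{cases} z_j&\text{if } T\cap T'=\emptyset\text{ and }T\cup T'=[k-1]\setminus\{j\},\\
\bar z_j&\text{if } T\cap T'=\{j\}\text{ and }T\cup T'=[k-1],\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:eig}
The eigenvalues of $B^*B$ are the numbers $(\sum_{j<k}\sigma_jr_j)^2$, one for each pair $\pm\sigma$ in $\{\pm1\}^{k-1}$.
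\end{lemma}

\begin{proof}
The tensor sum $Y=\bigoplus_{j<k}\left[\begin{smallmatrix}0&\bar z_j\\ z_j&0\end{smallmatrix}\right]$ has the eigenvalues $\sum_{j<k}\sigma_jr_j$. On the basis indexed by subsets of $[k-1]$, it adds the element $j$ with weight $z_j$ and removes it with weight $\bar z_j$. List the even subsets first and then their complements, which are odd. In this order $Y=\left[\begin{smallmatrix}0&B^*\\ B&0\end{smallmatrix}\right]$, and the claim follows.
\end{proof}

Now write
\[
B^*B-r_k^2\ =\ G(z)+\Lambda,
\]
where $G(z)$ is homogeneous of degree two in $x,y$ and $\Lambda$ is affine in $x,y$. The key point is that $G(z)$ is a Hermitian square of low rank.

\begin{lemma}\label{lem:factor}
We have $G(z)=RD^{-1}R^*$, where $D$ is a positive rational diagonal matrix of size $2^{k-2}-m/2$, and each entry of $R$ is a rational multiple of $z$ or of $\bar z$.
\end{lemma}

\begin{proof}
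The matrix $G(z)$ is the value of $B^*B-r_k^2$ when all foci are $0$. Since $B^*B$ is a block of $Y^2$, the entry $G(z)_{T,T'}$ is the integer $G(1)_{T,T'}$ times $z^2$, $z\bar z$ or $\bar z^2$, according as $|T|-|T'|$ is $2$, $0$ or $-2$. All entries outside this band vanish. By Lemma \ref{lem:eig}, the eigenvalues of $G(1)$ are $(\sum_{j<k}\sigma_j)^2-1$. A sum of $k-1$ signs is odd, so $G(1)\succeq0$. The nullity is $\binom{k-1}{k/2}=m/2$.

Order the subsets by cardinality and apply Gaussian elimination to $G(1)$. That is, take the first nonzero diagonal entry $c$, let $q$ be its column, subtract $qq^T/c$, and repeat. Each step preserves semidefiniteness and lowers the rank by one. If the pivot has cardinality $l$, then $q$ is supported in cardinalities $l$ and $l+2$, so the band is preserved too. Let $q(z)$ arise from $q$ by multiplying these two parts by $\bar z$ and $z$ respectively. Comparing entries gives $G(z)=\sum q(z)q(z)^*/c$. We take the vectors $q(z)$ as the columns of $R$ and the pivots as the entries of $D$.
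\end{proof}

The matrices $R$ and $D$ depend only on $k$. For a complex matrix $Z$, let $\widetilde Z$ be the real matrix of twice the size which represents the same linear map. We define
\[
H=\begin{bmatrix} d^2-\Lambda&2d\,\bar z_k&R&0\\ 2d\,z_k&d^2-\Lambda&0&R\\ R^*&0&D&0\\ 0&R^*&0&D\end{bmatrix},\qquad
S=\begin{bmatrix} d^2+2d\,\widehat B+\widetilde\Lambda&\widetilde R\\ \widetilde R^T&-\widetilde D\end{bmatrix},
\]
where $\widehat B=\left[\begin{smallmatrix}\mathrm{Re}\,B&-\mathrm{Im}\,B\\ -\mathrm{Im}\,B&-\mathrm{Re}\,B\end{smallmatrix}\right]$. Both have size $2^{k-1}+2(2^{k-2}-m/2)=N_k$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $X=\left[\begin{smallmatrix}0&\bar z_k\\ z_k&0\end{smallmatrix}\right]$, so that $X^2=r_k^2$. By Lemma \ref{lem:factor}, the Schur complement of the two blocks $D$ in $H$ is $(d+X)^2\otimes\Id-\Id\otimes B^*B$. Its eigenvalues are
\[
(d\pm r_k)^2-\Bigl(\sum_{j<k}\sigma_jr_j\Bigr)^2 .
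\]
Their product is $p_k$, so $\det H=(\det D)^2p_k$. Moreover, $H\succeq0$ if and only if $\sum_{j<k}r_j\le|d-r_k|$. Our assumption on $d$ gives $|a_1-a_k|<d$, hence $r_k-d<r_1$. So the inequality is equivalent to $\sum_{j\le k}r_j\le d$.

The matrix $\widehat B$ is symmetric and represents the real-linear map $\xi\mapsto\overline{B\xi}$. This map has square $B^*B$ and anticommutes with multiplication by $\ii$. Its eigenvalues are therefore all the sums $\sum_{j<k}\sigma_jr_j$. The Schur complement of $-\widetilde D$ in $S$ is $(d+\widehat B)^2-r_k^2$, so $\det S=(\det D)^2p_k$. We obtain $H_k$ and $S_k$ by dividing the first row and the first column of $H$ and $S$ by $\det D$.
\end{proof}

\section{Real Matrices from Square Roots}

In this section $F$ is a subfield of $\re$ in which all positive elements are squares. Then all elements of $F(\ii)$ are squares. We need a case of a theorem of Harder and Djokovi\'c \cite{Dj}.

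\begin{lemma}\label{lem:harder}
Let $G$ be a symmetric matrix over $F[t]$ or a Hermitian matrix over $F(\ii)[t]$. If $G$ is positive definite for real $t$ and has constant determinant, then $G$ is congruent to the identity over that ring.
\end{lemma}

\begin{proof}
Choose a basis $e_j$ minimizing the sum of the degrees $2d_j$ of the diagonal entries. Positivity gives $\deg G_{jl}\le d_j+d_l$. Suppose the matrix of coefficients in these degrees has a kernel vector $c\neq0$, and take $d_l$ maximal with $c_l\ne0$. Replacing $e_l$ by $\sum c_jt^{d_l-d_j}e_j$ lowers $d_l$, a contradiction. Hence $2\sum d_j=\deg\det G=0$, and $G$ is constant in this basis.
\end{proof}

For $F=\re$, the next lemma consists of the matrix Fej\'er--Riesz theorem and a theorem of Leep and of Blekherman, Plaumann, Sinn and Vinzant \cite{BPSV}. We must keep track of the field. The idea of adjoining the determinant is from Hanselka and Sinn \cite{HS}.

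\begin{lemma}\label{lem:sos}
Let $P$ be a symmetric $e\times e$ matrix over $F[t]$ of degree at most two, positive definite for real $t$, whose determinant splits over $F(\ii)$. Then $P=R_1R_1^T=R_2R_2^*$, where $R_1$ is an $e\times(e+1)$ matrix over $F[t]$ and $R_2$ is an $e\times e$ matrix over $F(\ii)[t]$, both of degree at most one.
\end{lemma}

\begin{proof}
Give $F[t]^{e+1}$ the form $G=\mathrm{diag}(P,\det P)$, whose determinant is a square. Let $\pi$ be a prime factor of $\det G$. Its residue field is $F(\ii)$. There is a vector $v\not\equiv0$ with $Gv\equiv0$ modulo $\pi$ such that $\pi^2$ divides $v^TGv$. Indeed, if $G$ has corank one modulo $\pi$, this follows from $\pi^2\mid\det G$. Otherwise the quadratic form $v^TGv/\pi$ on the kernel has a nontrivial zero over $F(\ii)$. Adjoining $v/\pi$ to the module keeps the form polynomial and divides its determinant by $\pi^2$. We repeat this until the determinant is constant. Lemma \ref{lem:harder} then gives an orthonormal basis, and the coordinates of the first $e$ original basis vectors are the rows of $R_1$.

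For $R_2$, start from $G=P$ on $F(\ii)[t]^e$. If $G(\tau)v=0$ for a constant vector $v\ne0$, then the real polynomial $v^*Gv$ is divisible by $(t-\tau)(t-\bar\tau)$. We adjoin $v/(t-\tau)$ and continue as before. The degree bounds hold because the diagonal entries of $P$ are the squared norms of the rows.
\end{proof}

\begin{theorem}\label{thm:reduce}
Let $L=C+xA+yB$ be a symmetric matrix over $F$ that is positive definite at some point. Suppose that $p=\det L$ has degree $r$ and that the nonreal zeros of its leading form are defined over $F(\ii)$. Then the set $\{L\succeq0\}$ has a real symmetric LMI of size $r+1$ over $F$ and a Hermitian LMI of size $r$ over $F(\ii)$. Their determinants are positive multiples of $p$.
\end{theorem}

\begin{proof}
After a rational translation and a congruence we have $C=\Id$. Let $n$ be the size of $L$. The generic rank of $xA+yB$ is $r$. So its Kronecker normal form \cite[Chapter XII]{Gant} has $n-r$ blocks of shape $\epsilon\times(\epsilon+1)$, each surjective for all $(x,y)\ne0$. Let $V$ be the sum of their domains and $V'$ the sum of their targets. Put $e=\dim V'$, so that $\dim V=e+n-r$.

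The space $V$ is spanned by the values of the polynomial solutions of $(tA+B)v(t)=0$, and $V'=AV+BV$. For two solutions, symmetry gives $(s-t)\,v_1(s)^TAv_2(t)=0$. Hence the forms $A$ and $B$ vanish on $V\times V$, that is, $V\perp V'$. In a suitable orthonormal basis,
\[
L=\begin{bmatrix}\Id&R^T&0\\ R&\Id+L_{22}&L_{23}\\ 0&L_{32}&\Id+L_{33}\end{bmatrix},
\]
where $R$ and the $L_{jl}$ are linear in $x,y$, and $R$ has $e$ rows and rank $e$ for $(x,y)\ne0$.

Take the Schur complement of the first block. It shows that $p$ and $\{L\succeq0\}$ depend on $R$ only through $P=RR^T$. It also shows that the part of $p$ of degree $r$ is $\pm\det P\det L_{33}$, because $L_{33}$ has size $r-2e$. So Lemma \ref{lem:sos} applies to $P(t,1)$. Replace $R$ by the homogenization of $R_1$ or $R_2$, and adjust the size of the first block. The new size is $r+1$ or $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radicals}(a)]
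Call $\sigma$ \emph{balanced} if $\sum\sigma_j=0$. Far from the origin we have $r_j=|z|-(u_jx+v_jy)/|z|+O(|z|^{-1})$. As in \cite{JH}, substitution into (\ref{eq:product}) shows that the leading form of $p_k$ is a constant times a power of $x^2+y^2$ times
\begin{equation}\label{eq:top}
\prod_{\pm\sigma\text{ balanced}}\Bigl(d^2(x^2+y^2)-\bigl(\textstyle\sum_j\sigma_j(u_jx+v_jy)\bigr)^2\Bigr).
\end{equation}
All these factors are quadratic over $K$. So Theorem \ref{thm:reduce} applies to $L_k$, with $F$ the closure of $K$ under real square roots.
\end{proof}

\section{Galois Theory and Monodromy}

In Sections 4 and 5 the $k$-ellipse is generic and $k\ge3$. Let $\Omega\subset\C$ be the field of numbers expressible by radicals over $K$. We now let $x,y$ be complex, and we put $w=x-\ii y$, $b_j=\bar a_j$ and $w_j=w-b_j$. The $r_j$ become coordinates on the surface
\[
\cS=\{(x,y,r_1,\ldots,r_k)\,:\,r_j^2=z_jw_j\text{ for all }j\}.
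\]
For $I\subseteq[k]$ put $r_I=\sum_{j\in I}r_j$, and let $\iota_I$ change the signs of the $r_j$ with $j\in I$. We write $f=r_{[k]}$ and $\zeta_j=z_j/r_j=r_j/w_j$. The curve $\cC=\{f=d\}\subset\cS$ maps onto $\{p_k=0\}$.

\subsection{The nodes}

For $|I|\ne1$, define $\cD_I\subset\cS$ by $r_I=0$ and $f=d$. If $I=[k]$ we omit the second equation and drop $d$ from $K$. Thus $\cD_\emptyset=\cC$ and $\cD_{[k]}$ are curves. The other $\cD_I$ are finite, because $d$ is transcendental over the foci. A \emph{generic point} of $\cD_I$ is a generic point over $K$ of any component. So all points of a finite $\cD_I$ are generic.

\begin{lemma}\label{lem:pairs}
\begin{enumerate}
\item[(a)] At a generic point $P$, the scheme $\cD_I$ is reduced, and $r_I=0$ is the only algebraic relation over $\Q$ among $z,w,r_1,\ldots,r_k,\zeta_1,\ldots,\zeta_k$.
\item[(b)] All pairs $(P,P')$ of independent generic points of $\cD_I$ with different images in the plane are conjugate over $K$.
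\end{enumerate}
\end{lemma}

\begin{proof}
(a) The field $K(P)$ has transcendence degree $2k+2$ if $I=\emptyset$ and $2k+1$ otherwise. It is algebraic over the field generated by $z,w,r_j,z_j,w_j$, where $z_jw_j=r_j^2$. This leaves no room for another relation. When the parameters vary, $z,w,r_j,\zeta_j$ are coordinates near $P$, and the equation $r_I=0$ is linear in them. Reducedness follows by generic smoothness.

(b) Use primes for the coordinates of $P'$, and put $\lambda=(z-z')(w-w')$. If $\lambda\ne0$, then
\[
(u_j,v_j)=(x,y)+\alpha_j(x'-x,\,y'-y)+\beta_j(y-y',\,x'-x),
\]
\begin{equation}\label{eq:heron}
\alpha_j=\frac{\lambda+r_j^2-r_j'^2}{2\lambda},\qquad
\beta_j^2=\frac{\bigl((r_j+r_j')^2-\lambda\bigr)\bigl(\lambda-(r_j-r_j')^2\bigr)}{4\lambda^2}.
\end{equation}
If $\lambda=0$, say $z=z'$, then $r_j^2-r_j'^2=z_j(w-w')$ and $r_j^2=z_jw_j$ determine the foci. In both cases $K(P,P')$ is algebraic over $K_2=\Q(x,y,x',y',r_j,r_j')$. Counting transcendence degrees, we see that the only relations among the generators of $K_2$ are
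\begin{equation}\label{eq:relations}
r_I=0,\qquad r'_I=0,\qquad r_{[k]\setminus I}=r'_{[k]\setminus I}.
\end{equation}
In particular $\lambda\ne0$, and $K_2$ is a rational function field. The polynomial $(r_j+r_j')^2-\lambda$ is irreducible. Modulo (\ref{eq:relations}) it differs from all other factors in (\ref{eq:heron}), unless $I=\{j,l\}$ for some $l$. In that case $\alpha_l=\alpha_j$ and $\beta_l=-\beta_j$, since the foci are distinct. Apart from this, the $\beta_j^2$ are independent modulo squares. So the field $K_2(\beta_1,\ldots,\beta_k)$, together with its elements $d,u_j,v_j$ and the coordinates of $P,P'$, is unique up to isomorphism.
\end{proof}

By (b), the curves $\cC$ and $\cD_{[k]}$ are irreducible over $\C$: a pair on one component cannot be conjugate to a pair on two components. On $\cC$ the factors of (\ref{eq:product}) take the values $2r_J$ for $J\subseteq[k]$. By (a), only one of them vanishes at a generic point, and it vanishes simply. So $p_k$ is irreducible. Any LMI for $\cE_k$, after removal of its constant kernel, is positive definite in the interior and singular on the boundary. Its determinant is then a nonzero multiple of $p_k$. We conclude:

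\begin{corollary}\label{cor:lower}
Every LMI for a generic $k$-ellipse has size at least $N_k$. If the size is $N_k$, then it is positive definite in the interior, and its determinant is a positive constant times $p_k$.
\end{corollary}

The curve $\cC$ is smooth and misses the foci, since $d$ is transcendental. At a point of $\cD_I$ with $2\le|I|<k$, exactly two factors of (\ref{eq:product}) vanish, and their gradients are independent. The plane curve has an ordinary node there, with preimages $P$ and $\iota_IP$. At all other affine points it is smooth. Indeed, either one factor vanishes, or one $r_j$ vanishes and the two vanishing factors have the product $(d-r_{[k]\setminus\{j\}})^2-z_jw_j$, with nonzero gradient. This description of the nodes is due to \cite{JH}.

\begin{lemma}\label{lem:transitive}
Let $k\ge6$ be even and $2\le|I|<k$. Then $\Gal(\overline K/\Omega)$ acts transitively on $\cD_I$.
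\end{lemma}

\begin{proof}
This group is normal in $\Gal(\overline K/K)$. If it moves some node, then it is transitive by Lemma \ref{lem:pairs}(b). Otherwise all points of $\cD_I$ are expressible by radicals. The same then holds for every transversal solution of $r_I=0$, $r_{[k]\setminus I}=d$ after any specialization of the parameters. Indeed, such a solution lifts by Hensel's lemma, and its Galois group is a quotient of a decomposition group.

We can cancel two foci, both in $I$ or both outside, by making them equal and giving them opposite roots $r_j$. This reduces us to $k=6$. There are four cases.
\begin{itemize}
\item If $|I|=2$, we are intersecting a generic line with a $4$-ellipse, of degree $10$.
\item If $I=\{1,2,3\}$, put $a_2=a_3$ and $r_2=r_3$. Then $r_1+2r_2=0$ is a generic circle, which we intersect with a $3$-ellipse, of degree $8$.
\item If $|I|=4$, put $d=0$. We are intersecting a generic line with the curve $r_I=0$.
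\item If $|I|=5$, we are intersecting a generic circle with the curve $r_I=0$.
\end{itemize}
In the last two cases, the plane curve $r_I=0$ has the reduced equation $\prod_{\pm\sigma}\sum_{j\in I}\sigma_jr_j$, of degree $5$ and $16$ respectively. All four curves are irreducible by Lemma \ref{lem:pairs}. The generic hyperplane section of an irreducible complex curve has the full symmetric group as its Galois group \cite[Chapter III, \S1]{ACGH}. Circles are the plane sections in the embedding $(x,y,x^2+y^2)$. In each case we get a symmetric group on at least five letters, a contradiction.
\end{proof}

\subsection{Double covers of the surface}

Let $T_a$ and $T_b$ be the smooth affine curves $\{s_j^2=z-a_j\}$ and $\{\tilde s_j^2=w-b_j\}$. Setting $r_j=s_j\tilde s_j$ identifies $\cS$ with $(T_a\times T_b)/\{\pm1\}^k$. The action is free except over the foci. Let $\cS^\circ$ be the complement of these finitely many points. On a smooth variety, a rational function with even divisor defines a class in $H^1(\,\cdot\,,\F_2)$, namely the monodromy of its square root.

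Let $\ell_{jl}=|a_j-a_l|$, and consider the functions
\[
h_j=r_j+x-u_j,\qquad h_{jl}=r_j+r_l+\ell_{jl}\quad(j<l).
\]
A \emph{monomial} is a product of distinct functions from this list. Each of them has even divisor on $\cS^\circ$. For $h_j$ this follows from $2h_j=(s_j+\tilde s_j)^2$. For $h_{jl}$ it follows from Heron's formula
\begin{equation}\label{eq:area}
\prod_{\pm,\pm}(\ell_{jl}\pm r_j\pm r_l)=(z_jw_l-z_lw_j)^2,
\end{equation}
because any two of the four factors have only finitely many common zeros. We also note
\begin{equation}\label{eq:conj}
(r_j+r_l)^2-\ell_{jl}^2=(s_j\tilde s_l+s_l\tilde s_j)^2=w_jw_l(\zeta_j+\zeta_l)^2.
\end{equation}
The \emph{sheet} $\sigma$ is the set of real points of $\cS$ with $\sigma_jr_j>0$ for all $j$.

\begin{lemma}\label{lem:basis}
Away from its zeros, a monomial has constant sign on each sheet. A monomial $h\ne1$ takes both signs on the sheets with at most two minus signs. The classes of the $h_j$ and $h_{jl}$ form a basis of $H^1(\cS^\circ,\F_2)$.
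\end{lemma}

\begin{proof}
Write $\sigma_j=(-1)^{\epsilon_j}$. By the triangle inequality, $h_j$ has sign $(-1)^{\epsilon_j}$ and $h_{jl}$ has sign $(-1)^{\epsilon_j\epsilon_l}$. A multilinear polynomial of degree at most two over $\F_2$ is determined by its values at vectors of weight at most two. This proves the first two claims. It also proves independence, since a real function that is a square over $\C$ is plus or minus a real square.

Let $\Gamma$ be the orbifold fundamental group of $T_a/\{\pm1\}^k$. It is the free product of $k$ groups $\langle\gamma_j\rangle$ of order two, and the same holds for $T_b$. Then $\pi_1(\cS^\circ)$ is the group of pairs in $\Gamma\times\Gamma$ whose entries agree in $\Gamma^{\rm ab}=\{\pm1\}^k$. It is normally generated by the elements $(\gamma_j,\gamma_j)$ and $([\gamma_j,\gamma_l],1)$. Hence $\dim H^1(\cS^\circ,\F_2)\le k+\binom k2$.
\end{proof}

\subsection{Double covers of the curve}

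Let $k\ge4$ be even. We first examine $f$ at infinity. Complete $T_a$ and $T_b$ to smooth projective curves, with local parameters $t=z^{-1/2}$ and $\tilde t=w^{-1/2}$ at the new points. This completes $\cS$.

Where $z=\infty$ and $w\ne\infty$, the group acts freely and $f=(\sum\pm\tilde s_j+O(t^2))/t$. The zeros of $\sum\pm\tilde s_j$ on $T_b$ are simple, by generic smoothness. They are therefore simple base points of $f$. Blowing up such a point gives a section of $f$, and $t$ is a local parameter on each fibre there. The same holds with $z$ and $w$ exchanged.

Over $z=w=\infty$ there is one point for each pair $\pm\sigma$. With $\nu=t\tilde t$ and $\xi=\tilde t/t$ we have $z=\xi/\nu$, $w=1/(\xi\nu)$, and
\begin{equation}\label{eq:expand}
r_j=\sigma_j\Bigl(\nu^{-1}-\tfrac12(a_j/\xi+b_j\xi)-\tfrac18(a_j/\xi-b_j\xi)^2\,\nu+\cdots\Bigr).
\end{equation}
If $\sigma$ is not balanced, then $1/f$ is regular and zero at this point. If $\sigma$ is balanced, then one blow-up resolves $f$, and $f$ is finite on the part $E_\sigma=\{\nu=0,\ \xi\in\C^*\}$ of the exceptional curve. A critical point of $f$ on $E_\sigma$ would give $\sum_j\sigma_j(a_jb_\sigma-b_ja_\sigma)^2=0$, where $a_\sigma=\sum\sigma_ja_j$ and $b_\sigma=\sum\sigma_jb_j$. This is not an identity in the foci: take $a_\sigma=1$ and $\sum\sigma_jv_j^2\ne0$.

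Let $X$ be the union of $\cS$ and the curves $E_\sigma$. We have shown that $f:X\to\C$ becomes proper after adding disjoint sections, and that it is then a submersion outside $\cS$. The fibre $X_d$ consists of $\cC$ and two points on each $E_\sigma$, which we call the \emph{balanced points}. They map to the zeros of (\ref{eq:top}). These are simple zeros of the leading form, so they are smooth points of the projective plane curve. At a balanced point, $\nu$ is a local parameter and $\xi$ is transcendental over the foci. Put $\sigma_I=\sum_{j\in I}\sigma_j$. For $I\neq\emptyset$, (\ref{eq:expand}) gives
\begin{equation}\label{eq:orders}
\operatorname{ord}h_j=-1,\qquad
\operatorname{ord}h_{jl}=\begin{cases}-1&\sigma_j=\sigma_l\\ 0&\sigma_j\ne\sigma_l,\end{cases}\qquad
\operatorname{ord}r_I=\begin{cases}-1&\sigma_I\ne0\\ 0&\sigma_I=0.\end{cases}
\end{equation}

The next lemma says that radicals produce no double covers other than those of Lemma \ref{lem:basis}. The use of monodromy in such questions follows Harris \cite{Harris}. For Picard--Lefschetz theory we refer to \cite[Part I]{AGV}.

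\begin{lemma}\label{lem:covers}
Let $k\ge6$ be even. If a nonzero $g\in\Omega(\cC)$ has even order at all points of $X_d$, then $g$ is a monomial times a square in $\C(\cC)$.
\end{lemma}

\begin{proof}
In this proof we let $a_j,b_j,d$ vary as independent complex parameters.

\emph{Critical points.} At a point of $\cS^\circ$ with $s_j=0$ we have $\partial f/\partial s_j=\tilde s_j\ne0$, and similarly if $\tilde s_j=0$. So the critical points of $f$ on $\cS^\circ$ have all $r_j\ne0$, and they are given by
\[
\zeta\in Z=\Bigl\{\zeta\in(\C^*)^k:\ \sum\zeta_j=\sum\zeta_j^{-1}=0\Bigr\}.
\]
The variety $Z$ is irreducible. Indeed, put $Q=\sum_{j>2}\zeta_j$ and $Q'=\sum_{j>2}\zeta_j^{-1}$. Where $QQ'\ne0$, the numbers $\zeta_1,\zeta_2$ are the roots of $\zeta^2+Q\zeta+Q/Q'$, whose discriminant has a simple zero along $Q=0$. So this part is irreducible. The rest has $Q=Q'=0$ and dimension $k-3$, which is too small for a component. Moreover, the two equations of $Z$ have independent differentials unless all $\zeta_j^2$ are equal.

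As the foci vary, the critical points thus form an irreducible, generically reduced variety $\C^2\times(\C^*)^k\times Z$ of dimension $2k$. Hence for generic foci they are nondegenerate, and monodromy permutes them transitively. Their critical values are distinct. Indeed, a critical value has derivative $-\zeta_j/2$ with respect to $b_j$, and $\zeta$ determines the point through the equations $z_j=\zeta_j^2w_j$ and $r_j=\zeta_jw_j$.

Near a point over the $j$-th focus, $\cS$ is $\C^2/\{\pm1\}$, and the quadratic part of $f$ is $s_j\tilde s_j+cs_j^2+\tilde c\tilde s_j^2$. Here $4c\tilde c=(\sum_{l\ne j}\zeta_l)(\sum_{l\ne j}\zeta_l^{-1})\ne1$, so this form is nondegenerate. The Milnor fibre is an annulus whose core generates the fundamental group of the link $\re\mathbb P^3$. The local monodromy is the square of a Dehn twist, so it is trivial modulo two.

Let $\mathcal G$ be the monodromy group of $H^1(X_d,\F_2)$ as all parameters vary. The vanishing cycles of the critical points on $\cS^\circ$ lie in one monodromy orbit $\Delta\subset H_1(X_d,\F_2)$. For each $\delta\in\Delta$, the group $\mathcal G$ contains the transvection $\alpha\mapsto\alpha+\alpha(\delta)\delta^\vee$, where $\delta^\vee$ denotes intersection with $\delta$.

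\emph{A chain of four cycles.} Choose $s,c\in\C$ with $4s^2-5s+4=0$ and $c^2=1-s$, and put $\kappa=-2s$. Take the four foci $(\pm c,\pm\sqrt s)$ with $r_j(0,0)=1$ and the two foci $(0,\pm1/\kappa)$ with $r_j(0,0)=1/\kappa$. Let the other foci cancel in pairs. This branch of $f$ is even in $x$ and in $y$, and $f_{yy}(0,0)=4c^2\ne0$. Furthermore,
\begin{align*}
f(x,0)&=2\sqrt{1-2cx+x^2}+2\sqrt{1+2cx+x^2}+\tfrac2\kappa\sqrt{1+\kappa^2x^2}\\
&=f(0,0)+(2s+\kappa)x^2+\tfrac14\bigl(2s(4-5s)-\kappa^3\bigr)x^4+O(x^6).
\end{align*}
Both displayed coefficients vanish. The function is not constant, since the radicands are squarefree and pairwise nonproportional. So $f$ has a singularity of type $A_\mu$ with $5\le\mu<\infty$. Nearby generic foci give a Morse deformation of it. Therefore $\Delta$ contains cycles $\delta_1,\ldots,\delta_4$ whose intersection graph is a path. Their transvections act on the span of the $\delta_j^\vee$ as the symmetric group on five letters acts on the vectors of even weight in $\F_2^5$.

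\emph{Conclusion.} Let $\alpha\in H^1(X_d,\F_2)$ be the class of $g$. The coefficients of $g$ are algebraic functions of the parameters with solvable monodromy. So $\alpha$ lies in the space $W$ of invariants of a normal subgroup of $\mathcal G$ with solvable quotient. Suppose $\alpha(\delta)=1$ for some $\delta\in\Delta$. Since $W$ is stable under $\mathcal G$, it contains $\delta^\vee$, and hence $\delta_1^\vee,\ldots,\delta_4^\vee$. This is impossible, as $\mathcal G$ acts on $W$ through a solvable group. So $\alpha$ vanishes on $\Delta$.

Up to homotopy, the smooth locus of $X$ arises from $X_d$ by two kinds of attachments. We attach a disc along a vanishing cycle for each critical point on $\cS^\circ$, and a copy of $\re\mathbb P^3$ along a generating loop for each point over a focus. By the Mayer--Vietoris sequence, $\alpha$ extends over all of these. Thus $\alpha|_{\cC}$ comes from $H^1(\cS^\circ,\F_2)$, and Lemma \ref{lem:basis} completes the proof.
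\end{proof}

\section{Solvability by Radicals}

We first prove that there is no formula for six or more foci. A real symmetric LMI of size $N_k$ determines a function on $\cC$ up to squares. Lemma \ref{lem:covers} and positivity identify this function, and its values at a node then give a contradiction.

\begin{proof}[Proof of Theorem \ref{thm:radicals}(c)]
Suppose $M$ is such an LMI. By Corollary \ref{cor:lower}, it has size $N_k$ and $\det M$ is a positive multiple of $p_k$. Choose a nonzero rational vector $e$ such that $A=e^T\adj(M)e$ is nonzero at every node where $\adj M\ne0$. The polynomial $A$ is positive inside $\cE_k$ and has degree less than $N_k$, so it is a nonzero function on $\cC$. Let $A_0$ be the last diagonal entry of $\adj L_k$. On $\cC$, the eigenvalues of $L_k$ are the $2r_J$, and the last diagonal entry of the projector onto the kernel is $\prod h_j/(2r_j)$. Hence, up to a positive constant,
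\begin{equation}\label{eq:A0}
A_0\ =\ \prod_{J\ne\emptyset}r_J\cdot\prod_j\frac{h_j}{r_j}.
\end{equation}
We study the function $g=AA_0\in\Omega(\cC)$.

\emph{Step 1: sign and parity of $g$.} At a smooth point of the plane curve, both adjugates are symmetric of rank one. Locally along the curve, each is a unit times a matrix $\psi\psi^T$. So $A$ and $A_0$ have even order there. Suppose the point is real, and let $o$ be an interior point of $\cE_k$. The derivative of $\det M$ towards $o$ is $\tr(\adj(M)\,M(o))$, which has the sign of the semidefinite matrix $\adj M$. The same holds for $L_k$. So the two adjugates have the same sign, and $g\ge0$ on all real points of $\cC$.

The rank one argument also applies to the homogenization of $M$ at a balanced point. The order of $A$ there is congruent to $N_k-1$ modulo two, so it is odd. Exactly $\binom{k}{k/2}$ subsets $J$ have $\sigma_J=0$, so $A_0$ has order $-N_k$ by (\ref{eq:orders}). Thus $g$ has odd order at every balanced point.

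By Lemma \ref{lem:transitive}, the order of $g$ is constant on each $\cD_I$ with $2\le|I|<k$. Let $\cI$ be the family of those $I$ for which it is odd.

\emph{Step 2: the class of $g$ modulo squares.} Here we use that $d$ is large. If $\sum\sigma_j>0$, then $\cC$ meets the sheet $\sigma$ in a large oval $O_\sigma$ around the foci. By (\ref{eq:expand}), with $\nu>0$ small and $|\xi|=1$, the function $r_I$ has the sign of $\sigma_I$ on $O_\sigma$ if $\sigma_I\ne0$, and it changes sign if $\sigma_I=0$. If $|I|$ is even, we may take $\sigma$ balanced on $I$ and positive elsewhere. Then $\cD_I$ has a real point, where $g$ has even order because $g\ge0$. So all sets in $\cI$ have odd size.

For $I\in\cI$ put
\[
\tau_I=r_I\quad\text{if }|I|\ge5,\qquad\quad \tau_I=r_I\,h_{ij}h_{il}h_{jl}\quad\text{if }I=\{i,j,l\}.
\]
By (\ref{eq:orders}), the order of $\tau_I$ at every balanced point is odd in the first case and even in the second. So Lemma \ref{lem:covers} applies to $g\prod\tau_I$ or to $h_1g\prod\tau_I$. In either case $g\prod\tau_I$ is a monomial $h$ times a square. Now $g$ and all $\tau_I$ are nonnegative on the ovals with at most two minus signs, and all these ovals exist since $k\ge6$. Lemma \ref{lem:basis} gives $h=1$. As all elements of $\Omega$ are squares,
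\begin{equation}\label{eq:square}
g\prod_{J\in\cI}\tau_J\quad\text{is a square in }\Omega(\cC).
\end{equation}
Since $g$ has odd order at the balanced points, $\cI$ contains a set of size at least five. Fix a smallest such set $I$ and a point $P\in\cD_I$.

\emph{Step 3: the value $A(P)$ is nonzero.} Otherwise $M$ has corank two at the node. Its local $2\times2$ Schur complement vanishes there, and the determinant of its linear part is a nondegenerate quadratic form. So this linear part is nonzero in every direction. Hence $\adj M$ vanishes to order exactly one along the branch $P$, and $A$ has odd order. But $A_0$ has order one at $P$, so $g$ would have even order, contrary to $I\in\cI$.

\emph{Step 4: taking a norm.} By (\ref{eq:A0}) and (\ref{eq:square}), the function
\begin{equation}\label{eq:unit}
A\cdot\prod_{J\ne\emptyset,I}r_J\cdot\prod_j\frac{h_j}{r_j}\cdot\prod_{J\in\cI\setminus\{I\}}\tau_J
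\end{equation}
is a square. No factor vanishes at $P$, by Step 3, Lemma \ref{lem:pairs}(a) and (\ref{eq:conj}). So its value is a square in $E=\Omega(P)$. By Lemma \ref{lem:transitive}, $\iota=\iota_I$ induces an involution of $E$. Let $E_0$ be its fixed field. The norm of (\ref{eq:unit}) is a square in $E_0$, and so is $-1$. The following factors have square norms.
\begin{itemize}
\item The first two factors are invariant, since $\iota r_J=r_{J\triangle I}$ at $P$.
\item Each $h_j$ is invariant or has norm $-(y-v_j)^2$. Each $r_j$ with $j\notin I$ is invariant.
\item If $J\cap I=\emptyset$ or $J\supset I$, then $\tau_J$ is invariant.
\item If $J\subset I$, then $J=\{i,j,l\}$ by the choice of $I$. By (\ref{eq:conj}), the norm of $\tau_J$ is the square of the invariant element $r_Jw_iw_jw_l(\zeta_i+\zeta_j)(\zeta_i+\zeta_l)(\zeta_j+\zeta_l)$.
\end{itemize}
Say that $J$ \emph{crosses} $I$ if $J\cap I$, $J\setminus I$ and $I\setminus J$ are nonempty. Let $\theta$ be the product of $\tau_J\cdot\iota\tau_J$ over all $J\in\cI$ that cross $I$. We have shown that $\theta(P)\,(\prod_{j\in I}r_j)^2$ is a square in $E_0$. Since $|I|$ is odd, $\iota$ changes the sign of $\prod_{j\in I}r_j$. So $\theta(P)$ is a square in $E$ but not in $E_0$. In particular some $J\in\cI$ crosses $I$.

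\emph{Step 5: crossing is impossible.} Let $K_1\subset\Omega$ be generated over $K$ by all $\ell_{jl}$. By Lemma \ref{lem:transitive}, $K_1(P)$ is linearly disjoint from the Galois extension $\Omega$ of $K_1$. So all fields between $K_1(P)$ and $E$ come from subfields of $\Omega$. Hence $\theta(P)$ is an element of $K_1$ times a square in $K_1(P)$. Take $P'\in\cD_I$ over another node. It is conjugate to $P$ over $K_1$, so $\theta(P)\theta(P')$ is a square in $K_1(P,P')$.

This field arises from the rational function field $K_2$ of Lemma \ref{lem:pairs} by adjoining the square roots $\beta_j$ and then the square roots $\ell_{jl}$. Extend to it the valuation of $K_2$ given by the linear form $r_J$. We claim that the $\beta_j^2$ are units which remain independent modulo squares in the residue field of $K_2$. As before, it suffices to check that no relation
\[
r_j=0,\qquad r'_j=0,\qquad r_j+r_j'=0,\qquad r_j+r'_j=\pm(r_l\pm r'_l)\quad(l\ne j)
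\]
follows from (\ref{eq:relations}) and $r_J=0$. Consider a linear relation that uses $r_J$. Since $J$ crosses $I$, its unprimed part involves at least two indices, one of them in $I$. Its primed part involves either all of $I$ or none of $I$, and $|I|\ge5$. None of the displayed relations has this shape, which proves the claim.

It follows that $\ell_{jl}^2=\lambda((\alpha_j-\alpha_l)^2+(\beta_j-\beta_l)^2)$ is a unit, so the extension of the valuation is unramified. The right side of (\ref{eq:area}) equals $-4\lambda^2(\alpha_j\beta_l-\alpha_l\beta_j)^2$ at $P$, and the same with $\alpha-1$ in place of $\alpha$ at $P'$. These are units too. Hence all $h_{jl}$ and $\iota h_{jl}$ are units at $P$ and $P'$. The other factors of $\theta(P)\theta(P')$ are the linear forms $r_{J'}$, $r_{J'\triangle I}$, $r'_{J'}$, $r'_{J'\triangle I}$, for $J'\in\cI$ crossing $I$. Since $J$ crosses $I$, no sum $r_{J''}$ with $J''\ne J$ and no sum $r'_{J''}$ is a nonzero multiple of $r_J$ modulo (\ref{eq:relations}). Also $J'\triangle I\ne J$, because its size is even. So $\theta(P)\theta(P')$ has valuation one and is not a square. This is the desired contradiction.
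\end{proof}

For four foci, the functions $h_j$ and $h_{jl}$ give enough invariant classes to make the Galois group solvable. We combine this with the construction of Hanselka \cite{Han}.

\begin{proof}[Proof of Theorem \ref{thm:radicals}(b)]
The smooth completion $\overline{\cC}$ has genus six \cite[Theorem 1]{JH}. So $V=H^1(\overline{\cC},\F_2)$ has dimension $12$, and it carries a symplectic form that is invariant under $\Gal(\overline K/K)$. At the base points, $h_j$ has order $-2$ and $h_{jl}$ has order $-1$. Together with (\ref{eq:orders}), this shows that the functions
\[
h_jh_l,\qquad e_2=h_{12}h_{34},\qquad e_3=h_{13}h_{24},\qquad e_4=h_{14}h_{23}
\]
define classes in $V$. Let $U$ be their span, and let $U_0$ be the span of the $h_jh_l$.

If a monomial is a square on the generic fibre $\cC$, then on $\cS$ it is a square times a rational function of $f$. All fibres of $f$ are nonempty and reduced, so that rational function is a square. By Lemma \ref{lem:basis} the monomial is $1$. Hence $\dim U=6$ and $\dim U_0=3$.

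The signs of the six $\ell_{jl}$ can be changed independently over $K$. By (\ref{eq:conj}), changing $\ell_{jl}$ adds the class of $h_jh_l$ to the one class $e_i$ that involves $h_{jl}$. It fixes $U_0$ and the other two classes $e_i$. So $h_jh_l$ is orthogonal to $U_0$ and to those two classes. Each $e_i$ is thus orthogonal to four of the $h_jh_l$, and these span $U_0$. Therefore $U_0\subseteq U^\perp$. An alternating form on the three-dimensional space $U/U_0$ is degenerate, so $\dim(U\cap U^\perp)\ge4$.

Over $K_1=K(\ell_{jl})$, the Galois group preserves the flag $U\subseteq U+U^\perp\subseteq V$. It acts trivially on $U$ and on $V/(U+U^\perp)\cong(U\cap U^\perp)^*$. The middle quotient has dimension at most two. Hence the action on $V$ is solvable. The theta characteristics form a torsor under $V$, so they are all defined over $\Omega$.

Move a general rational interior point of $\cE_4$ to the origin, and put $t=y/x$ and $\eta=1/x$. The polynomial $\chi=\eta^{10}p_4(1/\eta,t/\eta)/p_4(0,0)$ is monic in $\eta$ and has only real roots for real $t$. Hanselka \cite[Section 5]{Han} proves the following for any such irreducible polynomial. There are a sum of squares $c\in\re(\cC)$ and a fractional ideal $\mathfrak a$ of the integral closure of $\re[t]$ such that $c\,\mathfrak a^2$ is the codifferent. Moreover, the form $\mathrm{Tr}(c\phi\psi)$ on $\mathfrak a$ is unimodular and positive definite.

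The first property says that $c\,dt$ has even order over all finite $t$. The same holds over $t=\infty$, where the points are real and unramified. So $\operatorname{div}(c\,dt)=2\Theta$ for a real divisor $\Theta$. Its class is a theta characteristic, so it is defined over $F=\Omega\cap\re$.

The curve $\cC$ has an $F$-point. Indeed, by the triangle inequality the midpoint of $a_1$ and $a_2$ lies inside the ellipse $r_3+r_4=d$, so their perpendicular bisector meets this ellipse in real points. Hence $\Theta$ is linearly equivalent over $\re$ to a divisor defined over $F$. After multiplying $c$ by a real square and rescaling $\mathfrak a$, we may assume that $c$ and $\mathfrak a$ are defined over $F$.

By Lemma \ref{lem:harder}, $\mathfrak a$ has an orthonormal basis over $F[t]$. In this basis, multiplication by $\eta$ is a symmetric matrix $T(t)$ with characteristic polynomial $\chi$. Since $\tr T^2$ has degree at most two, $T=T_0+tT_1$. Then $\Id-xT_0-yT_1$ has determinant $p_4/p_4(0,0)$. It is positive semidefinite exactly on the closure of the component of $\{p_4\ne0\}$ containing the origin, which is $\cE_4$.
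\end{proof}

The last sentence of Theorem \ref{thm:radicals} follows from (a), (b), (c) and Corollary \ref{cor:lower}, together with the matrices of \cite{NPS} for odd $k$ and for $k=2$.

\section{Generalizations}

For positive weights $\omega_1,\ldots,\omega_k$, the \emph{weighted $k$-ellipse} bounds the region $\sum\omega_jr_j\le d$. We again assume that $d$ exceeds the minimum of the left side. It is shown in \cite[Section 4]{NPS} that this region has an LMI of size $2^k$ whose determinant is the weighted form of (\ref{eq:product}), of degree
\[
N(\omega)=2^k-\#\Bigl\{\sigma\in\{\pm1\}^k:\ \sum\sigma_j\omega_j=0\Bigr\}.
\]

\begin{corollary}
Every weighted $k$-ellipse has a Hermitian LMI of size $N(\omega)$ and a real symmetric LMI of size $N(\omega)+1$, both obtained from the foci, the weights and the radius by arithmetic operations and square roots.
\end{corollary}

\begin{proof}
The computation of the leading form in (\ref{eq:top}) holds with $\sigma_j\omega_j$ in place of $\sigma_j$. So Theorem \ref{thm:reduce} applies.
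\end{proof}

Section 5 of \cite{NPS} also asks for an algebraic method that reduces any real symmetric LMI in the plane to size $r$, the degree of its determinant. Theorem \ref{thm:reduce} reaches size $r+1$, or size $r$ with Hermitian matrices. It uses only linear algebra, square roots, and the points of the curve at infinity. By Theorem \ref{thm:radicals}(c), no method using these operations reaches real symmetric size $r$ in general, even if radicals of all orders are allowed.

\section{Open questions and further research}

\paragraph{Small radii}
Theorem \ref{thm:radicals}(c) excludes a general formula, but its proof assumes that the radius is large. This is used only for the signs in Step 2. Does the conclusion hold for every generic radius?

\paragraph{Four foci}
Our proof of Theorem \ref{thm:radicals}(b) does not display the matrix. Is there a short formula, and do square roots suffice?

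\paragraph{Real matrices without roots}
For even $k\ge4$, what is the least size of a real symmetric LMI whose entries are rational functions of the foci and the radius?

\end{document}
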